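\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\Qb{\overline{\mathbb{Q}}}
\def\p{\mathfrak{p}}
\def\a{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\N}{N}

\title{A local-global principle for isogenies between two elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

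\begin{abstract}
We prove that two elliptic curves over a number field, each with a point of prime order $\ell$, are isogenous as soon as their reductions at enough primes are linked by isogenies of small degree respecting the points. The threshold is uniform in the field, and its main term has the optimal order in $\ell$. The proof describes the ample cone of the square of a modular curve up to a constant factor. In particular, the curves $X_1(\ell)$ satisfy, up to an absolute constant, the Nagata-type conjecture formulated for the square of a very general curve.
\end{abstract}

\section{Introduction}

Let $E$ and $E'$ be elliptic curves over a number field $K$. If their reductions are isogenous at many primes, must the curves themselves be isogenous?

For a single curve, questions of this kind go back to Lang and Katz \cite{katz}. Sutherland \cite{suth} asked whether $\ell$-isogenies at almost all primes come from a global one. Anni \cite{anni} bounded the primes $\ell$ for which this fails in terms of the degree and discriminant of $K$, and Banwait and Cremona \cite{bc} classified the failures when $K$ contains the quadratic subfield of $\Q(\zeta_\ell)$. For curves without complex multiplication, a bound in terms of the degree alone follows from the Bombieri--Lang conjecture by work of Turcas \cite{tur}, who also reports an unconditional bound announced by Alp\"oge.

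In these works, a failure of the principle is a point of a modular curve. For two elliptic curves it is a point of the square of a modular curve. Infinitely many primes do not suffice here: Charles \cite{charles} proved that any two curves have geometrically isogenous reductions infinitely often. The question is therefore quantitative, and we study it in the presence of a level structure.

\begin{dfn}
Let $P\in E(K)$ and $P'\in E'(K)$ have prime order $\ell$. A prime $\p$ of $K$ is \emph{good} if $\p\nmid\ell$ and both curves have good reduction at $\p$. We denote by $\Sigma_M$ the set of good primes at which the reductions are linked by a geometric isogeny of degree at most $M$ sending $P$ to $P'$. If $(E,P)\not\simeq(E',P')$, we denote by $\a$ the product of the highest powers of good primes modulo which the two pairs are isomorphic.
\end{dfn}

Let $d=[K:\Q]$ and $h=h(j(E))+h(j(E'))$, the sum of the absolute logarithmic heights. For non-isogenous curves, the modular polynomials bound $\sum_{\p\in\Sigma_M}\log\N\p$ with a main term of order $dM^2h$. We divide this by $M\ell$.

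The underlying problem is geometric. Let $X$ be a curve of genus $g$. On $X\times X$, let $\Delta$ be the diagonal, $F_1=\{pt\}\times X$ and $F_2=X\times\{pt\}$. The class $(1+b_1)F_1+(1+b_2)F_2-\Delta$ can be nef only if $b_1,b_2\geq0$ and $b_1b_2\geq g$. The converse has been conjectured for very general curves of large genus, in analogy with Nagata's conjecture; see \cite{fm}. Vojta \cite{vojta} proved an approximate converse for every curve when one of the $b_i$ is very small. The results of Kouvidakis \cite{kou} and Ross \cite{ross} for $b_1=b_2$ rest on degeneration and concern general curves. For a given curve, the volume estimates of Hwang and To \cite{ht}, applied to modular curves by Bakker and Tsimerman \cite{bt}, are limited by the injectivity radius. We know of no earlier explicit family for which the order $\sqrt g$ has been reached.

\begin{main}
There is an effective absolute constant $c$ such that the following holds for every prime $\ell\geq13$ and all $K$, $(E,P)$, $(E',P')$ as above:
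\begin{enumerate}[$(1)$]
\item if $1\leq M\leq\ell/2$ is an integer and
\[\frac1d\sum_{\p\in\Sigma_M}\log\N\p>\frac{200M}{\ell}\,h+c\,\ell^4\log\ell,\]
then $E$ and $E'$ are isogenous over $\Qb$;
\item if $(E,P)\not\simeq(E',P')$, then
\[\frac1d\log\N\a\leq\frac7\ell\,h+c\,\ell^4\log\ell;\]
\item for each $\ell$ there are non-isogenous pairs with $h$ arbitrarily large and $\frac1d\log\N\a>h/(36\ell)$;
\item for $X=X_1(\ell)$, of genus $(\ell-5)(\ell-7)/24$, the class
\[(1+b_1)F_1+(1+b_2)F_2-\Delta\]
is ample for all positive rational $b_1,b_2$ with $b_1b_2\geq9\ell^2$.
\end{enumerate}
\end{main}

Statement $(4)$ comes from a more general result, Theorem~\ref{cone}, which treats every divisor class and every level. It also applies to the split Cartan curves which occur in \cite{anni}.

Here is an outline of the proof. An ample class of the shape $(4)$ can only be obstructed by a curve on $X\times X$ of very negative self-intersection. By adjunction, the degree of such a curve is small compared with $g$. Its action on the Jacobian commutes with a Hecke operator, and the large gonality of $X$ forces this commutation to hold for divisors. This identifies the curve as a Hecke curve, whose intersection with $\Delta$ we can count. A vanishing theorem then produces modular forms in two variables, of bounded weight, which vanish to high order along the locus of small isogenies but not at the given point. The product formula concludes.

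The use of gonality to make an \emph{automorphism} commute with Hecke operators is due to Kenku and Momose \cite{kemo}; see also \cite{bggp}. The recognition of Hecke curves follows ideas of Edixhoven \cite{edix} and of Clozel and Ullmo \cite{cu}.

We do not settle what seems to be the main remaining problem of the subject, namely the true growth in $d$ of the largest torsion prime or exceptional prime. Our results give no new bound for $\ell$ in terms of $d$. We also make no claim that the dependence on $M$, or the additive term, is optimal.

Section 2 collects the results we use. Section 3 studies correspondences of small degree. In Section 4 we describe the ample cone and prove $(4)$. Statements $(1)$, $(2)$ and $(3)$ are proved in Section 5.

\section{Known results}

Let $\Gamma\subset\PSL_2(\Z)$ be the image of a group lying between $\Gamma_1(N)$ and $\Gamma_0(N)$, and let $\mu$ be its index. Let $X$ be the associated complete curve, $\pi\colon\HH\to X$ the uniformization and $J$ the Jacobian. We assume that the genus $g$ is at least $2$. The genus formula gives $g-1\leq\mu/12$.

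\begin{thm}[Abramovich {\cite[Theorem 0.1]{abr}}]\label{gon}
Every non-constant rational function on $X_\C$ has degree at least $7\mu/800$.
\end{thm}

\begin{thm}[Ribet {\cite[\S4]{ribet}}]\label{rib}
The Galois representation attached to a newform of weight $2$ without complex multiplication is absolutely irreducible on every open subgroup of $\Gal(\Qb/\Q)$.
\end{thm}

\begin{thm}[Miyaoka \cite{miy}, Kawamata--Viehweg]\label{kv}
If $B$ is a nef and big $\Q$-divisor on a smooth complex projective surface $V$, then $H^1(V,K_V+\lceil B\rceil)=0$.
\end{thm}

On surfaces, this holds with no condition on the fractional part of $B$.

Put $F=F_1+F_2$, so that the canonical class of $X\times X$ is numerically $(2g-2)F$. Every numerical class can be written uniquely as
\[D\equiv a_1F_1+a_2F_2+u,\qquad u\cdot F_1=u\cdot F_2=0.\]
By the Hodge index theorem, $\|u\|=\sqrt{-u^2/2}$ is a Euclidean norm. For instance, $\Delta\equiv F+\delta$ with $\|\delta\|^2=g$.

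If a curve $Z$ has degrees $e_1,e_2$ over the two factors, we write $Z\equiv e_2F_1+e_1F_2+z$. Then $Z^2=2e_1e_2-2\|z\|^2$, and
\begin{equation}\label{cs}
|D\cdot Z-(a_1e_1+a_2e_2)|\leq2\|u\|\,\|z\|.
\end{equation}

\begin{lem}\label{adj}
If $Z$ is irreducible and is not a fibre, then $Z^2\geq-(2g-2)\min(e_1,e_2)$.
\end{lem}
\begin{proof}
Apply the Hurwitz formula to the normalization of $Z$, and then adjunction:
\[(2g-2)\max(e_1,e_2)\leq2p_a(Z)-2=Z^2+(2g-2)(e_1+e_2).\qedhere\]
\end{proof}

\begin{dfn}
A \emph{Hecke curve} is the closure in $X\times X$ of the image of $\tau\mapsto(\pi(\tau),\pi(\alpha\tau))$, for some $\alpha\in\PGL_2^+(\Q)$.
\end{dfn}

The two degrees of a Hecke curve are equal, and its non-cuspidal points are pairs of isogenous elliptic curves.

\section{Correspondences and Galois representations}

\begin{dfn}
A prime $p\nmid N$ is \emph{admissible} for $X$ if $a_p(f)=0$ for every newform $f$ with complex multiplication which contributes to $S_2(\Gamma)$.
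\end{dfn}

\begin{remark}\label{two}
The level of a weight $2$ newform with complex multiplication is $|D_0|\N\mathfrak f$. Here $D_0$ is the discriminant of the imaginary quadratic field, and the conductor $\mathfrak f$ is non-trivial because of the unit $-1$. Hence every prime $p\equiv-1\bmod 4N$ is admissible. Moreover, there are no such forms on $X_1(\ell)$, nor on $X_{\rm sp.Car}(\ell)\simeq X_0(\ell^2)$ when $\ell\equiv1\bmod4$. For these curves $p=2$ is admissible.
\end{remark}

Fix an admissible prime $p$, and put $s=p(p+1)$. Consider the correspondence
\[S(E,P)=\sum_{G}\,(E/G,\ p^{-1}P\bmod G),\]
where $G$ runs over the cyclic subgroups of order $p^2$. It is symmetric, has degree $s$, and satisfies $S=\langle p\rangle^{-1}T_p^2-(p+1)$.

\begin{lem}\label{central}
The operator $S$ commutes with every endomorphism of $J_\C$.
\end{lem}
\begin{proof}
Choose a prime $r\neq p$. By Eichler--Shimura theory, $H^1(X_{\Qb},\Qb_r)$ is a sum of representations $\rho_f$ attached to newforms, all unramified at $p$. On the part belonging to $f$, the operator $S$ acts as the scalar
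\[p\,\frac{\operatorname{tr}\rho_f(\mathrm{Frob}_p)^2}{\det\rho_f(\mathrm{Frob}_p)}-(p+1).\]
An endomorphism of $J_\C$ is defined over a finite Galois extension $L/\Q$. Suppose that it has a non-zero component from the part of $f$ to the part of $f'$. It is enough to show that the two scalars agree.

If both forms have complex multiplication, both traces vanish. Otherwise, Theorem~\ref{rib} shows that $\rho_f$ and $\rho_{f'}$ are isomorphic and irreducible over $L$. The intertwining maps over $L$ form a line, on which $\Gal(\Qb/\Q)$ acts by a character. So $\rho_{f'}$ is a twist of $\rho_f$, and the scalars agree.
\end{proof}

An irreducible curve $Z\subset X\times X$ which is not a fibre sends a point $x$ to a divisor $Z(x)$ of degree $e_1$.

\begin{lem}\label{rigid}
If $SZ(x)=ZS(x)$ for all $x\in X(\C)$, then $Z$ is a Hecke curve.
\end{lem}
\begin{proof}
Write $S(\pi(\tau))=\sum_{\sigma\in\Gamma\backslash\mathcal S}\pi(\sigma\tau)$, where $\mathcal S=\mathcal S^{-1}\subset\PGL_2^+(\Q)$ is stable under $\Gamma$ on both sides. The group $\Lambda$ generated by $\mathcal S$ contains $\Gamma$. The index is infinite, since the powers of $S$ involve cyclic isogenies of unbounded degree, so $\Lambda$ is not discrete. The Lie algebra of its closure is non-zero and stable under $\Gamma$. Hence $\Lambda$ is dense in $\PSL_2(\R)$.

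Call a germ $\varphi$ of a holomorphic map $\HH\to\HH$ a \emph{branch} if $(\pi(w),\pi(\varphi(w)))\in Z$ identically. Its \emph{dilation} at $\tau$ is
\[\lambda_\varphi(\tau)=|\varphi'(\tau)|\operatorname{Im}\tau/\operatorname{Im}\varphi(\tau).\]
Let $\varphi$ be a branch at $\tau$, and let $\sigma\in\mathcal S$. For $w$ near $\sigma\tau$, the point $\pi(\varphi(\sigma^{-1}w))$ occurs in $ZS(\pi(w))=SZ(\pi(w))$. As $S$ is symmetric, $\pi(\sigma'\varphi(\sigma^{-1}w))$ occurs in $Z(\pi(w))$ for some $\sigma'\in\Gamma\backslash\mathcal S$. One $\sigma'$ works for uncountably many $w$, hence for all. Thus $\sigma'\varphi\sigma^{-1}$ is a branch at $\sigma\tau$, with the same dilation. By iteration, a dilation attained at $\tau$ is attained at every point of $\Lambda\tau$.

Choose a small disc $U\subset\HH$ in general position. There are holomorphic maps $\varphi_1,\dots,\varphi_{e_1}\colon U\to\HH$ such that every branch at a point of $U$ is $\gamma\varphi_i$ for some $i$ and some $\gamma\in\Gamma$. Pick $\tau_0\in U$ with $\lambda_0=\lambda_{\varphi_1}(\tau_0)>0$. The real analytic function $\prod_i(\lambda_{\varphi_i}^2-\lambda_0^2)$ vanishes on the dense set $U\cap\Lambda\tau_0$. So one of its factors vanishes identically.

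The corresponding $\varphi_i$ multiplies the hyperbolic metric by a constant, and comparing curvatures shows that this constant is $1$. Therefore $\varphi_i$ is the restriction of some $\alpha\in\PSL_2(\R)$, and the whole graph of $\alpha$ maps into $Z$. Since $Z$ is finite over $X$, the set $\Gamma\backslash\Gamma\alpha\Gamma$ is finite. Hence $\alpha$ lies in the commensurator of $\Gamma$, which is $\PGL_2^+(\Q)$.
\end{proof}

\begin{prop}\label{neg}
Put $\kappa=400s/21$. If $Z$ is irreducible and is neither a fibre nor a Hecke curve, then
\[Z^2\geq-2\kappa\,e_1e_2\qquad\text{and}\qquad\|z\|^2\leq(1+\kappa)\,e_1e_2.\]
\end{prop}
\begin{proof}
By Lemma~\ref{central}, for all $x,x'$ there is a linear equivalence
\[SZ(x)+ZS(x')\sim ZS(x)+SZ(x')\]
between effective divisors of degree $2se_1$.

Suppose that $2se_1<7\mu/800$. By Theorem~\ref{gon} the two sides are equal, so the divisor $SZ(x)-ZS(x)$ does not depend on $x$. A given point occurs in $SZ(x)$ or $ZS(x)$ for only finitely many $x$, so this divisor is zero. This contradicts Lemma~\ref{rigid}.

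Hence $2se_1\geq7\mu/800\geq21(g-1)/200$, that is, $g-1\leq\kappa e_1$. Lemma~\ref{adj} now gives the first inequality, and the second is equivalent to it.
\end{proof}

\section{Bounds}

\subsection{The ample cone}

A nef class satisfies $a_1a_2\geq\|u\|^2$ and is non-negative on Hecke curves. Up to a constant factor, there is no other condition.

\begin{thm}\label{cone}
Let $p$ be admissible for $X$, and put $C=20p(p+1)$. Let $D\equiv a_1F_1+a_2F_2+u$ be a rational class with $a_1,a_2>0$.
\begin{enumerate}[$(1)$]
\item If $a_1a_2\geq C\|u\|^2$, then $D$ is ample if and only if it is positive on every Hecke curve.
\item If $a_1a_2\geq C^2\|u\|^2$, then $D\equiv A+H$, where $A$ is ample and $H$ is an effective rational combination of Hecke curves.
\end{enumerate}
\end{thm}
\begin{proof}
Note that $1+\kappa<C$.

In case $(1)$, we have $D^2>0$, and $D$ is positive on fibres. For any other irreducible curve $Z$ which is not a Hecke curve, \eqref{cs} and Proposition~\ref{neg} give
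\[D\cdot Z\geq2\sqrt{e_1e_2}\left(\sqrt{a_1a_2}-\sqrt{1+\kappa}\,\|u\|\right)>0.\]
The Nakai--Moishezon criterion proves $(1)$.

In case $(2)$, choose a rational $\theta$ with $1/C<\theta<1/(1+\kappa)$. The class $\theta(a_1F_1+a_2F_2)+u$ has positive square and is positive on $F$, so it is big. Write it as $R+H$, with $R$ and $H$ effective, $H$ supported on Hecke curves, and $R$ containing none. Put
\[A=R+(1-\theta)(a_1F_1+a_2F_2).\]
Then $A$ is positive on fibres and on curves not contained in $R$.

Let $Z$ be a component of $R$ which is not a fibre, with coefficient $\nu$. Intersecting with $F_1$ and $F_2$ gives $\nu e_1\leq\theta a_2$ and $\nu e_2\leq\theta a_1$. By Proposition~\ref{neg},
\[R\cdot Z\geq\nu Z^2\geq-2\kappa\nu e_1e_2\geq-\kappa\theta(a_1e_1+a_2e_2).\]
Hence $A\cdot Z\geq(1-\theta-\kappa\theta)(a_1e_1+a_2e_2)>0$. So $A$ is effective and positive on every curve, and therefore ample.
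\end{proof}

\subsection{Hecke curves and the diagonal}

From now on $X=X_1(\ell)$, with $\ell\geq13$ prime, and $Y=Y_1(\ell)$. Then $\mu=(\ell^2-1)/2$ and $g<\ell^2/24$. There are $\ell-1$ cusps and no elliptic points. By Remark~\ref{two} we may take $C=120$. We write $\psi(n)=[\SL_2(\Z):\Gamma_0(n)]$.

\begin{prop}\label{hecke}
If $Z\neq\Delta$ is a Hecke curve of degree $e$, then $Z\cdot\Delta\leq(5\ell+3)e$.
\end{prop}
\begin{proof}
\emph{The cusps.} In the standard parameter at a cusp, a branch of $Z$ through a cuspidal point of $\Delta$ has the form $t\mapsto(t^a,\xi t^b)$. Here $a$ is its ramification index over the first factor. The two coordinates are not identically equal, so the branch meets $\Delta$ with multiplicity at most $a$. The cusps therefore contribute at most $(\ell-1)e$.

\emph{The other points.} Above $Y\times Y$, the normalization $Z^\circ$ of $Z$ is a component of the space of quadruples $(E,P,\phi\colon E\to E',P')$. Here $\phi$ is cyclic of some fixed degree $n$, and $P,P',\phi$ are taken up to sign. A branch which meets $\Delta$ is the graph of a non-trivial elliptic transformation, so the intersection is transversal. The remaining contribution is thus the number $I$ of points of $Z^\circ$ above $\Delta$.

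Such a point is determined by a triple $(E,\pm P,\pm\beta)$, where $\beta\in\End(E)$ is $\phi$ followed by the identification of $(E',P')$ with $(E,P)$. As $Z\neq\Delta$, we have $\beta\notin\Z$.

There are at most $2\psi(n)$ possibilities for $(E,\ker\beta)$. For $n>1$ this holds because the modular polynomial has bidegree $(\psi(n),\psi(n))$. For $n=1$ it holds because $j(E)\in\{0,1728\}$. Each possibility gives at most $|\Aut(E)|/2$ choices of $\pm\beta$. The group $\Aut(E)/\pm1$ commutes with $\beta$ and acts freely on the classes $\pm P$. Hence
\begin{equation}\label{count}
I\leq2\psi(n)\,k_0,
\end{equation}
where $k_0$ bounds the number of classes $\pm P$ which occur with a given $(E,\beta)$.

On the other hand, $Z^\circ$ has degree $e\mu$ over the $j$-line. So $e\mu=\psi(n)\,o$, where $o$ is the size of the orbit of $(\pm P,\pm P')$ under $\Gamma_0(n)$. In suitable bases, an element of $\Gamma_0(n)$ acts on $E[\ell]$ and on $E'[\ell]$ through
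\[\begin{pmatrix}a&b\\ nc'&d'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}a&nb\\ c'&d'\end{pmatrix}.\]
We distinguish three cases.

\emph{Case 1: $\ell\nmid n$ and $P'$ is independent of $\phi(P)$.} Then $o=\ell\mu$, so $e=\ell\psi(n)$. With $k_0=\mu$, we get $I\leq\ell e$.

\emph{Case 2: $\ell\nmid n$ and $P'$ is a multiple of $\phi(P)$.} Then $e=\psi(n)$, and $P$ is an eigenvector of $\beta$. If no $\beta$ which occurs is scalar on $E[\ell]$, we can take $k_0=\ell-1$, so $I\leq2\ell e$. Otherwise, some $\beta$ lies in $\Z+\ell\End(E)$. Its discriminant is then at most $-3\ell^2$, so $e\geq n\geq3\ell^2/4>g$. Lemma~\ref{adj} gives $\|z\|^2\leq2e^2$, and \eqref{cs} gives directly
\[Z\cdot\Delta\leq(2+\sqrt{8g})\,e\leq(2+\ell)e.\]

\emph{Case 3: $\ell\mid n$.} Let $L$ and $L'$ be the kernel and the image of $\phi$ on $E[\ell]$; both are lines. Let $w\in\{0,1,2\}$ be the number of the conditions $P\notin L$, $P'\notin L'$ which hold. The triple $(a,b,c')$ takes every value in $\F_\ell^*\times\F_\ell^2$, so $o\geq\ell^w(\ell-1)/2$. Thus
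\[\psi(n)\leq(\ell+1)\ell^{-w}e.\]
For $w=2$ we take $k_0=\mu$. For $w=1$ the point $P$ lies on a prescribed line, and we take $k_0=(\ell-1)/2$.

For $w=0$, choose $Q\in E[\ell]$ with $\phi(Q)=P'$. The Weil pairing of $P$ and $Q$ is a primitive $\ell$-th root of unity, independent of $Q$, and constant on $Z^\circ$ up to inversion. When $P'=P$, multiplying $P$ by $t$ raises it to the power $t^2$. So we can take $k_0=2$.

For each value of $w$, \eqref{count} gives $I\leq4(\ell+1)e$. Adding the contribution of the cusps completes the proof.
\end{proof}

We obtain statement $(4)$ of the Main Theorem:

\begin{cor}\label{ample}
If $b_1,b_2$ are positive rationals with $b_1b_2\geq9\ell^2$, then $D=(1+b_1)F_1+(1+b_2)F_2-\Delta$ is ample.
\end{cor}
\begin{proof}
We have $D\equiv b_1F_1+b_2F_2-\delta$ and $120\|\delta\|^2=120g<9\ell^2$. By Theorem~\ref{cone}, it is enough to test $D$ on Hecke curves. It is positive on $\Delta$ because $\Delta^2<0$. On any other Hecke curve, Proposition~\ref{hecke} gives $D\cdot Z\geq6\ell e-(5\ell+3)e>0$.
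\end{proof}

\section{The local-global principle}

In the first three subsections, all implied constants are absolute and effective. Let $\zeta=e^{2\pi i/\ell}$. Since $K(\zeta)/K$ is unramified at good primes, we may assume that $\zeta\in K$. We view $Y$ as a smooth fine moduli scheme over $\Z[\zeta,1/\ell]$, and we write $x,y\in Y(K)$ for the points $(E,P)$ and $(E',P')$.

\subsection{Auxiliary modular forms}

Let $\omega$ be the Hodge bundle on $X$, of degree $\mu/12$. At each place $v$, we define a norm on its non-cuspidal fibres by
\[\|\eta^{24}\|_v=1/\max(1,|j|_v),\]
where $\eta^{24}$ is the discriminant form. At a prime of good reduction, this is the norm given by the N\'eron differential. The associated height is $h(j)/12$.

Let $G_{a,b}$, for $(a,b)\in\F_\ell^2\setminus\{0\}$, be $2\ell$ times the standard Eisenstein series of weight $1$ on $\Gamma(\ell)$. They are permuted by $\SL_2(\Z)$ and by $\Gal(\Q(\zeta)/\Q)$. The coefficient of $q^{n/\ell}$ in $G_{a,b}$ lies in $\Z[\zeta]$ and is $O(\ell(n+\ell))$. Khuri-Makdisi \cite{khuri} proved that their products span all modular forms on $\Gamma(\ell)$ of weight at least $2$.

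Let $k\leq2400$ be a positive multiple of $12$. Call a form \emph{standard} if it is a sum of $\ell$ products of $k$ of the $G_{a,b}$. Averaging over integer translations of $\tau$, we see that $M_k(\Gamma_1(\ell))$ has a basis $f_1,\dots,f_t$ of standard forms, with $t=O(\ell^2)$.

\begin{lem}\label{size}
The $f_i$ extend to sections of $\omega^k$ on $Y$ over $\Z[\zeta,1/\ell]$. For $x\in Y(K)$, we have $\|f_i(x)\|_v\leq1$ at every finite place, and $\|f_i(x)\|_v\leq\ell^{O(1)}$ at every infinite place.
\end{lem}
\begin{proof}
By the $q$-expansion principle, $f_i$ is defined over $\Q(\zeta)$. It is a root of the monic polynomial $\prod_\gamma(T-f_i|\gamma)$, where $\gamma$ runs over $\Gamma\backslash\PSL_2(\Z)$. The coefficients are forms of level one with expansions in $\Z[\zeta][[q]]$. They are therefore polynomials over $\Z[\zeta]$ in $E_4$, $E_6$ and $\eta^{24}$. These three forms are integral and have norm at most $1$ at finite places. This gives the first bound, and the extension because $Y$ is normal.

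The roots of each Galois conjugate of this polynomial are standard forms. On the usual fundamental domain, standard forms are bounded by $\ell^{O(1)}$, while $|\eta^{24}|\max(1,|j|)$ is bounded below. This gives the second bound.
\end{proof}

For $1\leq n<\ell$ and $a\in\F_\ell^*$, let $T_{n,a}$ be the Hecke curve parametrized by $\tau\mapsto(\pi(\tau),\langle a\rangle\pi(n\tau))$. Let $W$ be a reduced sum of such curves. For $(x,y)\notin W$ and $\p$ good, let $i_\p$ be the intersection multiplicity at $\p$ of $(x,y)$ with the closure of $W$ in $Y\times Y$.

\begin{prop}\label{arith}
Let $1\leq m\leq\ell$ be an integer, and suppose that
\[\left(\frac{k\mu}{12}-2g-1\right)F-mW\equiv A+H,\]
with $A$ nef and $H$ an effective $\Q$-divisor. If $(x,y)$ lies neither on $W$ nor on $H$, then
\[\frac1d\sum_{\p\ \rm good}i_\p\log\N\p\leq\frac{k}{12m}\,h+O(\ell^4\log\ell).\]
\end{prop}
\begin{proof}
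Let $\mathcal L$ be a divisor for the line bundle $(\omega^k\boxtimes\omega^k)(-mW)$.

\emph{A section which does not vanish at $(x,y)$.} Put $B=\mathcal L-K_{X\times X}-H$, so that $B\equiv3F+A$. Let $\varpi\colon V\to X\times X$ be the blow-up at $(x,y)$, with exceptional curve $\mathcal E$. The class $\varpi^*F-\mathcal E$ is the sum of $\mathcal E$ and the strict transforms of the two fibres through the point. It is non-negative on these three curves, hence nef. So $\varpi^*B-2\mathcal E$ is nef and big. As the point is not on $H$, Theorem~\ref{kv} gives
\[H^1\bigl(V,\varpi^*(\mathcal L-\lfloor H\rfloor)-\mathcal E\bigr)=0.\]
Therefore $(x,y)$ is not a base point of $\mathcal L-\lfloor H\rfloor$, nor of $\mathcal L$.

\emph{A basis of small sections.} The sections of $\mathcal L$ are the forms $\Phi=\sum c_{ij}f_i\boxtimes f_j$ which vanish to order $m$ along $W$. Put $\vartheta=q\,d/dq$. The condition along $T_{n,a}$ is
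\[\sum_{i,j}c_{ij}\,f_i(\tau)\,\bigl(\vartheta^r(f_j|\langle a\rangle)\bigr)(n\tau)=0\qquad(0\leq r<m).\]
When these equations hold below $r$, the $r$-th expression is a modular form of weight $2k+2r$ on $\Gamma_1(\ell)\cap\Gamma_0(n)$. By the valence formula, it vanishes as soon as its first $\ell^{O(1)}$ coefficients do.

The sections are thus the solutions of a linear system over $\Z[\zeta]$ in $O(\ell^4)$ unknowns. All conjugates of its entries are bounded by $\ell^{O(m)}$. By Cramer's rule, the solution space has a basis with $c_{ij}\in\Z[\zeta]$, all of whose conjugates are bounded by $\exp(O(m\ell^4\log\ell))$. Some member $\Phi$ of this basis satisfies $\Phi(x,y)\neq0$.

\emph{The product formula.} By Lemma~\ref{size}, $\|\Phi(x,y)\|_v$ is at most $1$ at finite places, and at most $\exp(O(m\ell^4\log\ell))$ at infinite places. The section $\Phi$ is integral on the regular scheme $Y\times Y$, and its divisor contains $m$ times the closure of $W$. Hence $\Phi(x,y)$ has valuation at least $m\,i_\p$ at each good prime. Summing over all places, we get
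\[\frac{k}{12}\,h=-\frac1d\sum_v[K_v:\Q_v]\log\|\Phi(x,y)\|_v\geq\frac md\sum_{\p\ \rm good}i_\p\log\N\p-O(m\ell^4\log\ell).\qedhere\]
\end{proof}

\subsection{The case of isomorphisms}

\begin{proof}[Proof of statement $(2)$]
Take $W=\Delta$, $k=84$ and $m=\ell$. The class $(3\ell+1)F-\Delta$ is ample by Corollary~\ref{ample}, and $7\mu-2g-1\geq\ell(3\ell+1)$. So Proposition~\ref{arith} applies with $H=0$. Since $Y$ is a fine moduli scheme, $x\neq y$ and $i_\p$ is the valuation of $\a$ at $\p$.
\end{proof}

\subsection{The case of isogenies}

\begin{proof}[Proof of statement $(1)$]
Let $W$ be the reduced closure of the set of pairs $((E,P),(E/G,P\bmod G))$, where $G$ is a subgroup of order at most $M$. Its components are curves $T_{n,a}$. Its degree $e$ is at most $\sum_{n\leq M}\sum_{n'\mid n}n'\leq M^2$.

Distinct components meet non-negatively, so Lemma~\ref{adj} gives $W^2\geq-(2g-2)e$. Writing $W\equiv eF+u$, we obtain $\|u\|^2\leq e^2+(g-1)e$. Since $M\leq\ell/2$,
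\[e+120\|u\|\leq M\ell\left(\tfrac12+120\sqrt{7/24}\right)<66M\ell.\]
By Theorem~\ref{cone}$(2)$, the class $66M\ell\,F-W$ is the sum of an ample class and an effective combination of Hecke curves.

Take $k=2400$ and $m=\lceil\ell/M\rceil\leq3\ell/(2M)$. Then
\[66M\ell\,m\leq99\ell^2\leq200\mu-2g-1,\]
so Proposition~\ref{arith} applies with $H$ supported on Hecke curves. If $E$ and $E'$ are not isogenous over $\Qb$, the point $(x,y)$ lies on no Hecke curve. Hence
\[\frac1d\sum_{\p\ \rm good}i_\p\log\N\p\leq\frac{200M}\ell\,h+O(\ell^4\log\ell).\]

It remains to check that $i_\p\geq1$ for $\p\in\Sigma_M$. The scheme of subgroups of order $n$ of the universal elliptic curve is finite and flat over $Y$, by \cite[Theorem 6.8.1]{km}. Every isogeny between the reductions is therefore a specialization from characteristic zero. So the reduction of $(x,y)$ at a prime of $\Sigma_M$ lies on the closure of $W$.
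\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of statement $(3)$]
Fix $\ell$, and put $D=(3\ell+1)F-\Delta$. By Corollary~\ref{ample} and Bertini's theorem, some multiple $rD$ is represented by a smooth irreducible curve $Z\neq\Delta$, over a number field $K_0$, which contains no pair of cusps.

On $Z$, the divisor $\Delta$ has degree $r(6\ell+2g)$, while $h$ is a height for a divisor of degree $6r\ell\mu$. Let $h_\Delta$ be a Weil height for $\Delta$. As $h\to\infty$ on $Z(\Qb)$,
\begin{equation}\label{ratio}
\frac{h_\Delta}{h}\longrightarrow\frac{3\ell+g}{3\ell\mu}>\frac1{36\ell}.
\end{equation}
Let $\Omega$ be a finite set of places of $\Q$ containing $\infty$, $\ell$, and the primes above which the closure of $Z$ meets a pair of cusps. Outside $\Omega$, a point of $Z$ can meet $\Delta$ only at good primes. So these places contribute at most $\frac1d\log\N\a$ to $h_\Delta$.

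Choose $z_0=(x_0,y_0)\in Z$ with $x_0$ a cusp, and a prime $p_0\notin\Omega$ above which $j(y_0)$ is integral. Enlarging $K_0$, take $f\in K_0(Z)$ with a pole at $z_0$. Let $t_0$ be an integer outside $f(Z\cap\Delta)$. By weak approximation, there are rationals $t_n$ tending to $t_0$ at every place of $\Omega$, and to infinity at $p_0$. Fix a place of $\Qb$ above $p_0$, and choose $z_n\in f^{-1}(t_n)$ tending to $z_0$ at this place.

For large $n$, the first curve of $z_n$ has non-integral $j$-invariant at this place, and the second has integral $j$-invariant. So they are not isogenous. The $z_n$ have bounded degree and $h(t_n)\to\infty$, so $h(z_n)\to\infty$.

At every place above $\Omega$, the value $f(z_n)$ is close to $t_0$, so $z_n$ stays away from $Z\cap\Delta$. These places contribute $O(1)$ to $h_\Delta(z_n)$. Thus $\frac1d\log\N\a\geq h_\Delta(z_n)-O(1)$, and \eqref{ratio} concludes.
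\end{proof}

All four statements of the Main Theorem are now proved.

\end{document}
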